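\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bu}{\mathbf{u}}
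\newcommand{\bv}{\mathbf{v}}
\newcommand{\Up}{\Upsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}

\begin{document}

\title{A Short Proof of the Diagonalization of\\ Fermionic Quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and Metraud diagonalized fermionic quadratic Hamiltonians whose kinetic
part may be unbounded and may have negative spectrum, and they expressed the
diagonal form through an elliptic operator-valued flow. We give a short,
self-contained proof of their theorem, including the existence and convergence
of the flow and the value of the ground state energy. Convergence follows from
a scalar Riccati inequality for the bottom of the kinetic spectrum, which gives
an explicit and optimal decay bound. The energy follows from computing one
trace in two ways, so that no evolution equation has to be solved on the Fock
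space. We also prove their Hilbert-Schmidt criterion for the vacuum to lie in
the domain of a quadratic Hamiltonian, without its invariance and continuity
hypotheses.\bigskip

\noindent\textbf{Keywords:} fermionic Fock space, Bogoliubov transformation,
Brockett-Wegner flow, Riccati inequality.\bigskip

\noindent\textbf{2020 AMS Subject Classification:} 81Q10, 34G20, 47D06
\end{abstract}

\tableofcontents

\section{Introduction}

Since the BCS theory of superconductivity, the pairing of fermions has been
modeled by operators of the form
\begin{equation}
\rH_0\doteq\sum_{k,l}\Big(\{\Up_0\}_{k,l}a_k^*a_l+\{D_0\}_{k,l}a_k^*a_l^*
+\{\bar D_0\}_{k,l}a_la_k\Big)+E_0\one\ .
\label{formal}
\end{equation}
The coefficients are the matrix elements of a self-adjoint operator $\Up_0$ and
of an antisymmetric Hilbert-Schmidt operator $D_0$ on the one-particle space
$\hh$. To $\rN$--diagonalize $\rH_0$ is to conjugate it by a unitary into an
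operator commuting with the particle number $\rN$.

Berezin \cite[Theorem 8.2]{Berezin} did this under assumptions that include
$\Up_0\geq\alpha\one$ with $\alpha>0$ and a Hilbert-Schmidt condition on
$[\Up_0,D_0]$. Araki \cite{Araki} diagonalized the associated block operator on
$\hh\oplus\hh$ in great generality (see also \cite[Section 3]{NNS}), but his
transformation need not be implementable on the Fock space. Bru and Metraud
\cite[Theorem 2.4]{BM} replaced Berezin's assumptions by two operator
inequalities that allow $\Up_0$ to have negative spectrum. They also identified
the diagonal form in terms of the Brockett-Wegner flow \cite{Brockett,Wegner},
as Bach and Bru \cite{BB} had done for bosons.

The proof in \cite{BM}, which is the only one we know of, has two parts. The
well-posedness and convergence of the flow on $\hh$ are taken from the
companion paper \cite{BM2}.\footnote{Our description of \cite{BM2} relies on
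the summary in \cite[Section 2.6.1]{BM}.} The flow is then lifted to the Fock
space. This requires solving a non-autonomous evolution equation with unbounded
generators, transporting resolvents along it by means of $\rN$--weighted
estimates, and extending the propagator to infinite times.

We replace each part by an elementary argument. For the first, we show that the
bottom $m(t)$ of the kinetic spectrum at time $t$ satisfies
\begin{equation}
m'\geq4(\mu^2-m^2)\ ,
\label{riccati}
\end{equation}
where $\mu$ is the constant in the hypothesis. The convergence of the flow, its
rate and the spectral gap of the limit all follow from (\ref{riccati}). For the
second, we implement only the limiting Bogoliubov transformation.
Irreducibility gives the diagonal form up to a constant, and the resolvent
identity determines that constant. No result of \cite{BM,BM2,BB} is used.
Beyond basic operator theory and the standard properties of Fock spaces, the
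only result quoted without proof is the textbook local existence theorem for
semilinear parabolic equations.

Several ingredients are borrowed. The flow, its commutator form and the
importance of the expression $\Up_t^2+4D_tD_t^*$ are explained in
\cite[Section 2.4]{BM}. Differentiating an extreme spectral value along a flow
is familiar from maximum principles such as Hamilton's \cite{Hamilton}. The
trial vectors in Lemma \ref{gap} are those of the min-max principle of
Dolbeault, Esteban and S\'er\'e \cite{DES}. Self-adjointness is obtained by
Carleman's argument, as in \cite{Berezin,BD}. The use of irreducibility is
standard \cite{BD,DG}. The trace formula for the energy is well known at the
formal level, see \cite[Section 1.2]{NNS} for bosons; our task is to justify it
for unbounded $\Up_0$.

The main result is thus the proof of Theorem \ref{main}. The paper has two
parts:
\begin{itemize}
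\item Section \ref{sec:diag} states the diagonalization theorem and explains
the method. The proofs are in Section \ref{sec:tech}. The appendix, Section
\ref{sec:app}, contains two classical theorems and the example of a BCS pair.

\item Section \ref{sec:gen} concerns the definition of quadratic Hamiltonians
by Bach, Lieb and Solovej \cite{BLS}. Theorem \ref{vacuum} there strengthens
the other main result of Bru and Metraud, \cite[Theorem 3.9]{BM}.
\end{itemize}

\section{Diagonalization via a Riccati Inequality\label{sec:diag}}

\subsection{Notation and Conventions}

Let $\hh$ be a separable complex Hilbert space with a complex conjugation
$\mathcal Cf=\bar f$. Scalar products are antilinear in the first argument. We
set $\bar X\doteq\mathcal CX\mathcal C$ and
$X^\top\doteq\mathcal CX^*\mathcal C$. Thus $\Up^\top=\bar\Up$ for self-adjoint
$\Up$, and $D=-D^\top$ means $D^*=-\bar D$. The trace class and the
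Hilbert-Schmidt class are $\cL^1(\hh)$ and $\cL^2(\hh)$, with norms
$\|\cdot\|_1$ and $\|\cdot\|_2$. The domain and spectrum of $X$ are $\cD(X)$
and $\sigma(X)$. We fix an orthonormal basis $\{\varphi_k\}$ of $\hh$ with
$\bar\varphi_k=\varphi_k$.

On $\cH\doteq\hh\oplus\hh$ we use the antiunitary involution
$\fA(f,g)\doteq(\bar g,\bar f)$. For $\Up=\Up^*$ and
$D=-D^\top\in\cL^2(\hh)$, the operator
\[
h(\Up,D)\doteq\begin{pmatrix}\Up&2D\\2D^*&-\Up^\top\end{pmatrix}
\]
is self-adjoint on $\cD(\Up)\oplus\cD(\Up^\top)$ and anticommutes with $\fA$.
(It is twice the block operator of \cite{BM}.) A \emph{Bogoliubov
transformation} is a unitary operator $\cU$ on $\cH$ commuting with $\fA$. It
has the form
\begin{equation}
\cU=\begin{pmatrix}\bu&\bv\\ \bar\bv&\bar\bu\end{pmatrix}
\qquad\text{with}\qquad\bu\bu^*+\bv\bv^*=\one\ .
\label{uv}
\end{equation}

\subsection{Quadratic Hamiltonians on the Fock Space\label{sec:setup}}

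Let $\cF\doteq\bigoplus_{n\geq0}\wedge^n\hh$ be the fermionic Fock space, with
vacuum $\Psi$ and annihilation operators $a(f)$, and let
$a_k\doteq a(\varphi_k)$. These satisfy the canonical anticommutation relations
(CAR), and $\|a(f)\|=\|f\|$. The fields
\[
\Phi(x)\doteq a^*(f)+a(\bar g)\ ,\qquad x=(f,g)\in\cH\ ,
\]
are linear in $x$, act irreducibly on $\cF$ \cite[Proposition 5.2.2]{BR}, and
obey
\begin{equation}
\Phi(x)^*=\Phi(\fA x)\ ,\qquad
\Phi(x)^*\Phi(y)+\Phi(y)\Phi(x)^*=\langle x,y\rangle\one\ .
\label{car}
\end{equation}
A unitary operator $\rU$ on $\cF$ \emph{implements} $\cU$ if
$\rU\Phi(x)\rU^*=\Phi(\cU x)$ for all $x\in\cH$. Second quantization is denoted
by $d\Gamma$, and $\rN\doteq d\Gamma(\one)$. For bounded $X\geq0$ one has, in
the sense of quadratic forms,
\begin{equation}
\langle\psi,d\Gamma(X)\psi\rangle=\sum_k\|a(X^{1/2}\varphi_k)\psi\|^2\ .
\label{form}
\end{equation}

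Throughout Section \ref{sec:diag}, $E_0\in\mathbb R$, $\Up_0=\Up_0^*$ and
$D_0=-D_0^\top\in\cL^2(\hh)$. We write $h_0\doteq h(\Up_0,D_0)$ and
\[
\bD\doteq\sum_{k,l}\overline{\langle\varphi_k,D_0\varphi_l\rangle}\,a_la_k
=-\sum_la(D_0\varphi_l)a_l\ .
\]
By the Cauchy-Schwarz inequality and (\ref{form}),
\begin{equation}
\|\bD\psi\|\leq\sum_l\|D_0\varphi_l\|\,\|a_l\psi\|
\leq\sqrt n\,\|D_0\|_2\|\psi\|\ ,\qquad\psi\in\wedge^n\hh\ .
\label{pair}
\end{equation}
The precise meaning of (\ref{formal}) is
\[
\rH_0\doteq d\Gamma(\Up_0)+\bD+\bD^*+E_0\one
\]
on the linear span $\cD_0$ of the vectors $a^*(f_1)\cdots a^*(f_n)\Psi$ with
$n\geq0$ and $f_j\in\cD(\Up_0)$. This operator is essentially self-adjoint by
Lemma \ref{dynamics}, and its closure is also called $\rH_0$.

\subsection{The Diagonalization Theorem}

The \emph{elliptic flow} of \cite{BM,BM2} is the system
\begin{equation}
\partial_t\Delta_t=16D_tD_t^*\ ,\qquad
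\partial_tD_t=-2\left(\Up_tD_t+D_t\Up_t^\top\right)\ ,\qquad
\Up_t\doteq\Up_0+\Delta_t\ ,
\label{flow}
\end{equation}
started at $(0,D_0)$. A solution is a continuous mapping
$t\mapsto(\Delta_t,D_t)$ from $[0,\infty)$ to $\cL^1(\hh)\times\cL^2(\hh)$
which, for $t>0$, is differentiable and satisfies (\ref{flow}). The second
equation is understood on $\cD(\Up_0^\top)$, and includes the requirement
$D_t\cD(\Up_0^\top)\subseteq\cD(\Up_0)$.

\begin{theorem}[Bru-Metraud]\label{main}\mbox{}\newline
Let $E_0\in\mathbb R$, $\Up_0=\Up_0^*$ and $D_0=-D_0^\top\in\cL^2(\hh)$.
Suppose that there are $\mu\in\mathbb R\setminus\{0\}$ and $\varepsilon>0$ with
\begin{equation}
\Up_0\geq-(\mu-\varepsilon)\one\qquad\text{and}\qquad
\Up_0+4D_0(\Up_0^\top+\mu\one)^{-1}D_0^*\geq\mu\one\ .
\label{hyp}
\end{equation}
\begin{enumerate}
\item[\emph{(i)}] The flow (\ref{flow}) has a unique solution. It converges
exponentially fast in $\cL^1(\hh)\times\cL^2(\hh)$ to a limit
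$(\Delta_\infty,0)$, and $\Up_\infty\doteq\Up_0+\Delta_\infty\geq|\mu|\one$.

\item[\emph{(ii)}] Some unitary operator $\rU$ on $\cF$, implementing a
Bogoliubov transformation, satisfies
\[
\rU\rH_0\rU^*=d\Gamma(\Up_\infty)
+\left(E_0-8\int_0^\infty\|D_\tau\|_2^2\,\dd\tau\right)\one\ .
\]
In particular, $\rU\rH_0\rU^*$ commutes with $\rN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is contained in Lemma \ref{existence} and Proposition
\ref{decay}. For (ii), combine Corollary \ref{limit} with Proposition
\ref{lift} and note that
$\tr\Delta_\infty=16\int_0^\infty\|D_\tau\|_2^2\,\dd\tau$ by (\ref{flow}).
\end{proof}

\subsection{From the Brockett-Wegner Flow to a Scalar Inequality}

Before giving the proofs, we explain where (\ref{riccati}) comes from. Set
\begin{equation}
h_t\doteq h(\Up_t,D_t)\ ,\qquad
\gamma_t\doteq4\begin{pmatrix}0&D_t\\-D_t^*&0\end{pmatrix}\ ,\qquad
m(t)\doteq\inf\sigma(\Up_t)\ .
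\label{defs}
\end{equation}
The system (\ref{flow}) is the Brockett-Wegner equation
$\partial_th_t=[\gamma_t,h_t]$, so the spectrum of $h_t$ does not depend on
$t$. Condition (\ref{hyp}) excludes the interval $(-|\mu|,|\mu|)$ from this
spectrum. The upper left block of $h_t^2\geq\mu^2\one$ reads
$\Up_t^2+4D_tD_t^*\geq\mu^2\one$. Since $\partial_t\Up_t=16D_tD_t^*$, this says
that
\[
\partial_t\Up_t\geq4(\mu^2\one-\Up_t^2)\ .
\]
At the bottom of the spectrum one obtains (\ref{riccati}). As
$m(0)>-|\mu|$, the function $m$ is driven up to at least $|\mu|$. The second
equation in (\ref{flow}) then damps $D_t$ exponentially.

\subsection{Rigorous Proof of the Diagonalization\label{sec:tech}}

\subsubsection{Self-adjointness and Quasi-Free Dynamics}

The following facts are known. We prove them for completeness.

\begin{lemma}[Dynamics generated by quadratic Hamiltonians]
\label{dynamics}\mbox{}
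\begin{enumerate}
\item[\emph{(i)}] $\rH_0$ is essentially self-adjoint on $\cD_0$.
\item[\emph{(ii)}] $\e^{it\rH_0}$ implements $\e^{ith_0}$ for every
$t\in\mathbb R$.
\item[\emph{(iii)}] Any self-adjoint operator with property (ii) differs from
$\rH_0$ by a real constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rH_0^*\psi=\pm i\psi$ with $\psi=(\psi_n)_{n\geq0}$, and put
$\psi_{-1}=\psi_{-2}=0$. The space $\cD_0\cap\wedge^n\hh$ is a core for
$d\Gamma(\Up_0)$ on $\wedge^n\hh$. Testing against it and using (\ref{pair}),
we find that $\psi_n\in\cD(d\Gamma(\Up_0))$ and
\[
(d\Gamma(\Up_0)+E_0\one)\psi_n+\bD\psi_{n+2}+\bD^*\psi_{n-2}=\pm i\psi_n\ .
\]
With $\beta_n\doteq\operatorname{Im}\langle\psi_n,\bD\psi_{n+2}\rangle$, this
gives $\beta_n-\beta_{n-2}=\pm\|\psi_n\|^2$. Hence
$|\beta_{n+2j}|\geq\|\psi_n\|^2$ for all $j\geq0$. But
$\sum_{n\geq0}|\beta_n|/\sqrt{n+2}\leq\|D_0\|_2\|\psi\|^2$ by (\ref{pair}), so
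every $\psi_n$ vanishes.

(ii) The CAR and $D_0^\top=-D_0$ give $[\bD,a^*(f)]=-2a(D_0\bar f)$ and
$[\bD^*,a(\bar g)]=2a^*(D_0g)$. For $x\in\cD(h_0)$, the field $\Phi(x)$
preserves $\cD_0$, and it follows that $[\rH_0,\Phi(x)]=\Phi(h_0x)$ on $\cD_0$.
As fields are bounded, this identity extends to $\cD(\rH_0)$ in the sense of
forms. Therefore
$\langle\e^{it\rH_0}\phi,\Phi(\e^{ith_0}x)\e^{it\rH_0}\psi\rangle$ has zero
derivative for $\phi,\psi\in\cD(\rH_0)$, and (ii) follows by density.

(iii) If $\rH$ is another such operator, then $\e^{-it\rH_0}\e^{it\rH}$
commutes with all fields. By irreducibility, $\e^{it\rH}=c(t)\e^{it\rH_0}$ with
scalars $c(t)$. The function $c$ is a continuous character of $\mathbb R$, so
$c(t)=\e^{itE}$ for some $E\in\mathbb R$.
\end{proof}

\subsubsection{Solution to the Elliptic Flow}

\begin{lemma}[Global existence and isospectrality]\label{existence}
\mbox{}\newline
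Let $\Up_0$ be bounded from below. Then (\ref{flow}) has a unique solution, and
$D_t=-D_t^\top$. With the notation (\ref{defs}), for all $t\geq0$,
\begin{equation}
\|D_t\|_2\leq\frac{\|D_0\|_2}{w(t)}\ ,\qquad\text{where}\quad
w(t)\doteq\exp\left(4\int_0^tm(\tau)\,\dd\tau\right)\ .
\label{damping}
\end{equation}
Moreover, the solution to $\partial_t\cU_t=\gamma_t\cU_t$, $\cU_0=\one$,
consists of Bogoliubov transformations and satisfies $h_t=\cU_th_0\cU_t^*$.
\end{lemma}

\begin{proof}
We first solve the flow and then conjugate $h_t$.

\step{1} For a self-adjoint $\Up$ that is bounded from below, the mappings
$X\mapsto\e^{-t\Up}X\e^{-t\Up^\top}$ form a strongly continuous self-adjoint
semigroup $\e^{-tL_\Up}$ on the Hilbert space $\cL^2(\hh)$, with
$L_\Up\geq2\inf\sigma(\Up)$. The operators $|f\rangle\langle g|$ with
$f\in\cD(\Up)$ and $g\in\cD(\Up^\top)$ span a dense invariant subspace of
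$\cD(L_\Up)$, hence a core. Testing against them shows, for
$X,Y\in\cL^2(\hh)$, that $L_\Up X=Y$ iff $X\cD(\Up^\top)\subseteq\cD(\Up)$ and
$\Up X+X\Up^\top=Y$ on $\cD(\Up^\top)$. Thus (\ref{flow}) is the equation
\[
\partial_t(\Delta,D)=(0,-2L_{\Up_0}D)
+\left(16DD^*,\,-2\Delta D-2D\Delta^\top\right)
\]
in $\cL^1(\hh)\times\cL^2(\hh)$. Its linear part generates an analytic
semigroup, and its quadratic part is Lipschitz on bounded sets. Theorem
\ref{semilinear} gives a unique maximal solution, defined on some interval
$[0,T)$. The same theorem applies in the closed subspace $\{D=-D^\top\}$, which
the semigroup and the quadratic part preserve. So $D_t=-D_t^\top$.

Since $\Delta_t=16\int_0^tD_\tau D_\tau^*\,\dd\tau\geq0$, the operator $\Up_t$
is self-adjoint and $m(t)\geq m(0)$. The function $m$ is locally Lipschitz,
because $|m(t)-m(s)|\leq\|\Delta_t-\Delta_s\|$. Furthermore,
\[
\partial_t\|D_t\|_2^2=-4\langle D_t,L_{\Up_t}D_t\rangle_{\cL^2(\hh)}
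\leq-8m(t)\|D_t\|_2^2\ ,\qquad0<t<T\ .
\]
This proves (\ref{damping}) on $[0,T)$. The solution is therefore bounded on
bounded intervals, and $T=\infty$.

\step{2} The operators $\gamma_t$ are bounded, skew-adjoint and norm-continuous
in $t$, and they commute with $\fA$. Hence $\cU_t$ exists as a norm-convergent
Dyson series and is a Bogoliubov transformation. Let $t>0$. As
$D_t\cD(\Up_0^\top)\subseteq\cD(\Up_0)$ and $D_t^*=-\bar D_t$, the operator
$\gamma_t$ preserves $\cD(h_t)=\cD(h_0)$. On this domain,
\[
[\gamma_t,h_t]=
\begin{pmatrix}
16D_tD_t^*&-4(\Up_tD_t+D_t\Up_t^\top)\\
-4(\Up_t^\top D_t^*+D_t^*\Up_t)&-16D_t^*D_t
\end{pmatrix}=\partial_th_t\ ,
\]
by (\ref{flow}) and its complex conjugate. Since $h_t-h_0$ is bounded and
norm-differentiable, $R_t\doteq(h_t-i\one)^{-1}$ satisfies
$\partial_tR_t=-R_t[\gamma_t,h_t]R_t=[\gamma_t,R_t]$. So $\cU_t^*R_t\cU_t$ is
constant for $t>0$, and it equals $R_0$ by continuity.
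\end{proof}

\subsubsection{Asymptotics of the Elliptic Flow}

\begin{lemma}[Spectral gap of the block operator]\label{gap}\mbox{}\newline
Under Condition (\ref{hyp}), $\|h_0x\|\geq|\mu|\,\|x\|$ for all
$x\in\cD(h_0)$.
\end{lemma}

\begin{proof}
If $\mu<0$ then $\Up_0\geq(|\mu|+\varepsilon)\one$, so (\ref{hyp}) also holds
with $|\mu|$ in place of $\mu$. We may thus take $\mu>0$. Put
\[
M\doteq\Up_0+\mu\one\geq\varepsilon\one\ ,\qquad
K\doteq2(M^\top)^{-1}D_0^*\ ,\qquad
S\doteq\Up_0-\mu\one+2D_0K\geq0\ .
\]
For $f\in\cD(\Up_0)$ and $g\in\cD(\Up_0^\top)$, the vectors $y\doteq(f,Kf)$ and
$z\doteq(\bar Kg,g)=\fA(\bar g,K\bar g)$ belong to $\cD(h_0)$. From
$(h_0-\mu\one)y=(Sf,0)$ and $\fA h_0=-h_0\fA$ we get
\[
\langle y,h_0y\rangle\geq\mu\|y\|^2\qquad\text{and}\qquad
\langle z,h_0z\rangle\leq-\mu\|z\|^2\ .
\]
Every $x=(p,q)\in\cD(h_0)$ is such a sum $y+z$: as $\bar K=-2M^{-1}D_0$, it
suffices to take $f=(S+2\mu\one)^{-1}(Mp+2D_0q)$ and $g=q-Kf$. By the
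parallelogram law,
\begin{align*}
\frac\mu2\left(\|x\|^2+\|y-z\|^2\right)
&\leq\langle y,h_0y\rangle-\langle z,h_0z\rangle\\
&=\operatorname{Re}\langle y-z,h_0x\rangle
\leq\frac\mu2\|y-z\|^2+\frac1{2\mu}\|h_0x\|^2\ ,
\end{align*}
which is the assertion.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Explicit convergence of the flow]\label{decay}
\mbox{}\newline
Assume (\ref{hyp}) and set
$r(t)\doteq\e^{-4\mu t}+\varepsilon\mu^{-1}\sinh(4\mu t)$. Then, for $t\geq0$,
\begin{equation}
m(t)\geq\frac{r'(t)}{4r(t)}\qquad\text{and}\qquad
\|D_t\|_2\leq\frac{\|D_0\|_2}{r(t)}\ .
\label{bounds}
\end{equation}
In particular, $\|D_t\|_2=\mathcal O(\e^{-4|\mu|t})$, there is $\Delta_\infty$
with $\|\Delta_\infty-\Delta_t\|_1=\mathcal O(\e^{-8|\mu|t})$, and
$\Up_\infty\geq|\mu|\one$.
\end{proposition}

\begin{proof}
We establish (\ref{riccati}) and then integrate it.

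\step{1} Let $t>0$ be a point at which the locally Lipschitz function $m$ is
differentiable. Since $m(t)\in\sigma(\Up_t)$, there are unit vectors
$f_n\in\cD(\Up_0)$ with $\Up_tf_n-m(t)f_n\to0$. By Lemmata \ref{existence} and
\ref{gap},
\[
\mu^2\leq\|h_t(f_n,0)\|^2=\|\Up_tf_n\|^2+4\|D_t^*f_n\|^2\ .
\]
As $\delta\to0^+$, we have
$\Delta_{t-\delta}=\Delta_t-16\delta D_tD_t^*+o(\delta)$ in operator norm.
Hence, uniformly in $n$,
\[
m(t-\delta)\leq\langle f_n,\Up_{t-\delta}f_n\rangle
\leq\langle f_n,\Up_tf_n\rangle
-4\delta\left(\mu^2-\|\Up_tf_n\|^2\right)+o(\delta)\ .
\]
Letting $n\to\infty$ and then $\delta\to0^+$ gives
$m'(t)\geq4(\mu^2-m(t)^2)$.

\step{2} For the function $w$ of (\ref{damping}), $w'=4mw$ is locally
Lipschitz, and Step 1 says that $w''\geq16\mu^2w$ almost everywhere. Since
$r>0$ and $r''=16\mu^2r$ on $[0,\infty)$, the Wronskian $w'r-wr'$ is
non-decreasing. Its initial value is $4(m(0)+\mu-\varepsilon)\geq0$. Thus
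$w'/w\geq r'/r$, and $w\geq r$ because $w(0)=r(0)=1$. Together with
(\ref{damping}), this is (\ref{bounds}).

For either sign of $\mu$, the function $r$ is a linear combination of
$\e^{\pm4|\mu|t}$ in which $\e^{4|\mu|t}$ has a strictly positive coefficient.
This gives both convergence rates, as well as $r'/(4r)\to|\mu|$. Since
$\Up_\infty\geq\Up_t\geq m(t)\one$, we conclude that
$\Up_\infty\geq|\mu|\one$.
\end{proof}

\begin{corollary}[Limiting Bogoliubov transformation]\label{limit}
\mbox{}\newline
Under Condition (\ref{hyp}), $\cU_t$ converges in norm to a Bogoliubov
transformation $\cU$ satisfying $\cU h_0\cU^*=h(\Up_\infty,0)$ and, in the
notation (\ref{uv}), $\bu-\one\in\cL^1(\hh)$.
\end{corollary}

\begin{proof}
By Proposition \ref{decay}, $I\doteq4\int_0^\infty\|D_\tau\|_2\,\dd\tau$ is
finite. As $\|\partial_t\cU_t\|\leq4\|D_t\|_2$, the norm limit $\cU$ exists and
is a Bogoliubov transformation. Also $\|h_t-h(\Up_\infty,0)\|\to0$, so the
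identity $h_t=\cU_th_0\cU_t^*$ passes to the limit at the level of resolvents.
Finally, the blocks of $\cU_t$ obey
\[
\bv_t=4\int_0^tD_\tau\bar\bu_\tau\,\dd\tau\qquad\text{and}\qquad
\bu_t-\one=4\int_0^tD_\tau\bar\bv_\tau\,\dd\tau\ .
\]
The first equation gives $\|\bv_t\|_2\leq I$. The second integral then
converges absolutely in $\cL^1(\hh)$ as $t\to\infty$, and
$\|\bu-\one\|_1\leq I^2$.
\end{proof}

\subsubsection{Diagonalization on the Fock Space}

The last step makes no reference to the flow.

\begin{proposition}[Diagonal form and ground state energy]\label{lift}
\mbox{}\newline
Let $A\doteq\Up_0+\Delta\geq0$ with $\Delta=\Delta^*\in\cL^1(\hh)$. Let $\cU$
be a Bogoliubov transformation with $\cU h_0\cU^*=h(A,0)$ and
$\bu-\one\in\cL^1(\hh)$. Then $\cU$ is implemented by a unitary operator $\rU$,
and
\[
\rU\rH_0\rU^*=d\Gamma(A)+\left(E_0-\tfrac12\tr\Delta\right)\one\ .
\]
\end{proposition}

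\begin{proof}
The first step gives the identity up to a constant, and the other two compute
the constant.

\step{1} Since $\bv\bv^*=\one-\bu\bu^*$ is trace class, Theorem \ref{shale}
provides $\rU$. By Lemma \ref{dynamics} (ii), the group generated by
$\rU\rH_0\rU^*$ implements $\cU\e^{ith_0}\cU^*=\e^{ith(A,0)}$. Lemma
\ref{dynamics} (iii), applied with $(A,0)$ in place of $(\Up_0,D_0)$, yields
\begin{equation}
\rU\rH_0\rU^*=d\Gamma(A)+E\one\qquad\text{for some }E\in\mathbb R\ .
\label{uptoE}
\end{equation}

\step{2} Let $\Omega\doteq\rU\Psi$. As $\Psi\in\cD(\rH_0)$ and
$\langle\Psi,\rH_0\Psi\rangle=E_0$, Equation (\ref{uptoE}) gives
$\langle\Omega,d\Gamma(A)\Omega\rangle=E_0-E$. For $f\in\hh$,
\[
\|a(f)\Omega\|=\|\Phi(\cU^*(0,\bar f))\Psi\|=\|\bv^\top\bar f\|=\|\bv^*f\|\ .
\]
The bounded operators $A_s\doteq A(\one+s^2A^2)^{-1}\geq0$ increase to $A$ as
$s\to0^+$. By monotone convergence and (\ref{form}),
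\begin{equation}
E_0-E=\lim_{s\to0^+}\langle\Omega,d\Gamma(A_s)\Omega\rangle
=\lim_{s\to0^+}\tr(A_s\bv\bv^*)\ .
\label{energy}
\end{equation}

\step{3} For $s>0$, define the contractions
\[
X\doteq(\one-isA)^{-1}\ ,\qquad R\doteq(\one-ish_0)^{-1}\ ,\qquad
Q\doteq(\one-ish(A,0))^{-1}=\begin{pmatrix}X&0\\0&\bar X\end{pmatrix}\ .
\]
Let $Y$ be the upper left block of $R-Q$. We compute its trace in two ways.
First, $R=\cU^*Q\cU$ gives $Y=(\bu^*X\bu-X)+\overline{\bv^*X\bv}$. Both terms
are trace class. Expanding $\bu=\one+(\bu-\one)$ and using the cyclicity of the
trace, we obtain
\[
\tr Y=\tr\big(X(\bu\bu^*-\one)\big)+\tr(X^*\bv\bv^*)
=\tr\big((X^*-X)\bv\bv^*\big)=-2is\tr(A_s\bv\bv^*)\ .
\]
Second, $h_0=h(A,0)+V$, where $V\doteq h(-\Delta,D_0)$ is Hilbert-Schmidt.
Using the resolvent identity twice, we get $R-Q=isQVQ-s^2QVRVQ$. Hence
\[
|\tr Y+is\tr(X\Delta X)|\leq s^2\|V\|_2^2\ .
\]
The two computations show that
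$|2\tr(A_s\bv\bv^*)-\tr(X^2\Delta)|\leq s\|V\|_2^2$. As $s\to0^+$, the
contraction $X$ tends strongly to $\one$, so $\tr(X^2\Delta)\to\tr\Delta$. By
(\ref{energy}), $E_0-E=\frac12\tr\Delta$.
\end{proof}

\begin{remark}\mbox{}\newline
Bru and Metraud also show that implementers of the $\cU_t$ solve an evolution
equation on $\cF$. That result has its own interest, but it is not part of
Theorem \ref{main}, and we neither use nor reprove it.
\end{remark}

\subsection{Appendix\label{sec:app}}

\subsubsection{Two Classical Theorems}

The first theorem is the case $\alpha=0$ of
\cite[Theorems 3.3.3 and 3.3.4]{Henry}.

\begin{theorem}[Semilinear parabolic equations]\label{semilinear}
\mbox{}\newline
Let $G$ generate a strongly continuous analytic semigroup on a Banach space
$\mathcal X$, and let $F:\mathcal X\to\mathcal X$ be Lipschitz on bounded sets.
For every initial value in $\mathcal X$, the equation $\partial_tz=Gz+F(z)$ has
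a unique maximal solution that is continuous on $[0,T)$ and, on $(0,T)$,
differentiable with values in $\cD(G)$. If $T<\infty$, this solution is
unbounded.
\end{theorem}

The second is the sufficiency part of the Shale-Stinespring criterion
\cite{SS}. We include a proof, which follows the classical construction of a
vacuum from occupation numbers, cf.\ \cite{GW}.

\begin{theorem}[Shale-Stinespring]\label{shale}\mbox{}\newline
A Bogoliubov transformation (\ref{uv}) with $\bv\in\cL^2(\hh)$ is implemented
by a unitary operator on $\cF$.
\end{theorem}

\begin{proof}
By (\ref{car}), the operators
$b(f)\doteq\Phi(\cU(0,\bar f))=a(\bu f)+a^*(\bv\bar f)$ satisfy the CAR. Put
$b_k\doteq b(\varphi_k)$. Since $\sum_k\|b_k\Psi\|^2=\|\bv\|_2^2$, there is $n$
with $\sum_{k>n}\|b_k\Psi\|^2<1$. The $b_k^*b_k$ are commuting orthogonal
projections, so the projection $\Pi\doteq\prod_{k>n}(\one-b_k^*b_k)$ satisfies
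\[
\langle\Psi,\Pi\Psi\rangle\geq1-\sum_{k>n}\|b_k\Psi\|^2>0\ .
\]
Thus $\Pi\Psi\neq0$, and $b_k\Pi\Psi=0$ for $k>n$. Starting from this vector,
apply $b_n,\dots,b_1$ in turn, skipping any operator that would give zero.
After normalization we have a unit vector $\Omega$ annihilated by all $b(f)$.
By the CAR,
\[
\rU a^*(f_1)\cdots a^*(f_j)\Psi\doteq b(f_1)^*\cdots b(f_j)^*\Omega
\]
defines an isometry with $\rU\Phi(x)=\Phi(\cU x)\rU$. Its range is invariant
under all fields, so it is unitary by irreducibility.
\end{proof}

\subsubsection{The Example of a BCS Pair}

Take $\hh=\mathbb C^2$, $\Up_0=\xi\one$ and $D_0=\frac12d_0J$, where
$\xi\in\mathbb R$, $d_0>0$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Both
inequalities in (\ref{hyp}) are equalities for $\mu=(\xi^2+d_0^2)^{1/2}$ and
$\varepsilon=\mu+\xi$. The solution to the flow is $\Up_t=m(t)\one$,
$D_t=\frac12d(t)J$, with $m'=4d^2$ and $d'=-4md$. Hence $m^2+d^2=\mu^2$, and
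(\ref{riccati}) is an equality. So are both estimates in (\ref{bounds}), at all
times, and they cannot be improved in general. Proposition \ref{lift} returns
the familiar result $\rU\rH_0\rU^*=\mu\rN+(E_0+\xi-\mu)\one$.

\section{Quadratic Hamiltonians as Generators\label{sec:gen}}

\subsection{The Vacuum in Bach, Lieb and Solovej's Approach}

Bach, Lieb and Solovej \cite{BLS} call a self-adjoint operator on $\cF$
quadratic when its unitary group implements Bogoliubov transformations. To
compare this with (\ref{formal}), one needs the one-particle generator to have
a block form. The next definition restates \cite[Definitions 3.4 and 3.7]{BM}
in our normalization.

\begin{definition}[Compatible quadratic Hamiltonians]\label{compatible}
\mbox{}\newline
A self-adjoint operator $\rH$ on $\cF$ is a compatible quadratic Hamiltonian if
$\e^{it\rH}$ implements $\e^{ith}$ for all $t\in\mathbb R$, where $h$ is a
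self-adjoint operator of the form
\[
h=\begin{pmatrix}\Up_0&2D_0\\-2\bar D_0&-\Up_0^\top\end{pmatrix}\ ,\qquad
\cD(h)=\mathcal Y\oplus\mathcal{CY}\ .
\]
Here $\mathcal Y$ is a dense subspace of $\hh$, and the possibly unbounded
operators $\Up_0=\Up_0^*$ and $D_0=-D_0^\top$ are defined at least on
$\mathcal Y$ and $\mathcal{CY}$, respectively.
\end{definition}

\begin{theorem}[Hilbert-Schmidt criterion for the vacuum]\label{vacuum}
\mbox{}\newline
Let $\rH$ be a compatible quadratic Hamiltonian. Then $\Psi\in\cD(\rH)$ iff
$D_0$ extends to a Hilbert-Schmidt operator. In this case, $\rH$ is the
operator $\rH_0$ of Section \ref{sec:setup} for some $E_0\in\mathbb R$.
\end{theorem}

\begin{proof}
If $D_0$ has a Hilbert-Schmidt extension, then $h\subseteq h(\Up_0,D_0)$. Both
operators are self-adjoint, so they are equal. Lemma \ref{dynamics} (iii) gives
$\rH=\rH_0$ for some $E_0$, and thus $\Psi\in\cD(\rH)$. The converse is Lemma
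\ref{twobody}.
\end{proof}

In \cite[Theorem 3.9]{BM} this equivalence is proven under two further
assumptions: for small $|t|$, $\e^{it\Up_0}$ preserves $\mathcal Y$, and
$t\mapsto\bar D_0\e^{it\Up_0}$ is strongly continuous on $\mathcal Y$. The
statement without them is conjectured just before that theorem.

\subsection{Technical Lemma}

The proof in \cite{BM} goes through an interaction picture and a determinant
formula for $|\langle\Psi,\e^{it\rH}\Psi\rangle|$. One can instead read $D_0$
directly from the vector $\rH\Psi$.

\begin{lemma}[Two-particle component of $\rH\Psi$]\label{twobody}
\mbox{}\newline
Let $\rH$ be a compatible quadratic Hamiltonian with $\Psi\in\cD(\rH)$, and let
$\eta$ be the component of $\rH\Psi$ in $\wedge^2\hh$. Then $D_0$ extends to a
Hilbert-Schmidt operator, and $\sqrt2\,\|D_0\|_2=\|\eta\|$.
\end{lemma}

\begin{proof}
Let $g\in\mathcal{CY}$ and $x\doteq(0,g)\in\cD(h)$. Since $\Phi(x)\Psi=0$, we
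have $\Phi(\e^{ith}x)\e^{it\rH}\Psi=0$ for all $t$. Differentiating at $t=0$
gives $\Phi(hx)\Psi+\Phi(x)\rH\Psi=0$. The one-particle component of this
identity is
\[
2D_0g=-a(\bar g)\eta\ .
\]
So $D_0$ is bounded on the dense subspace $\mathcal{CY}$. Being antisymmetric,
it is closable, and hence agrees on its whole domain with the continuous
extension. The displayed identity extends to all $g\in\hh$, and (\ref{form})
gives
$4\|D_0\|_2^2=\sum_k\|a_k\eta\|^2=\langle\eta,\rN\eta\rangle=2\|\eta\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Araki} H. Araki, On the diagonalization of a bilinear Hamiltonian by a
Bogoliubov transformation, \emph{Publ. Res. Inst. Math. Sci.} \textbf{4}
(1968), 387--412.

\bibitem{BB} V. Bach and J.-B. Bru, Diagonalizing quadratic bosonic operators
by non-autonomous flow equation, \emph{Mem. Amer. Math. Soc.} \textbf{240}
(2016), no. 1138.

\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, Generalized Hartree-Fock
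theory and the Hubbard model, \emph{J. Stat. Phys.} \textbf{76} (1994), 3--89.

\bibitem{Berezin} F. A. Berezin, \emph{The Method of Second Quantization},
Academic Press, 1966.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{Brockett} R. W. Brockett, Dynamical systems that sort lists,
diagonalize matrices, and solve linear programming problems, \emph{Linear
Algebra Appl.} \textbf{146} (1991), 79--91.

\bibitem{BM} J.-B. Bru and N. Metraud, Quadratic Hamiltonians in fermionic Fock
spaces, arXiv preprint, first posted in May 2023.

\bibitem{BM2} J.-B. Bru and N. Metraud, Non-linear operator-valued elliptic
flows with application to quantum field theory, companion paper to \cite{BM}.

\bibitem{BD} L. Bruneau and J. Derezi\'nski, Bogoliubov Hamiltonians and
one-parameter groups of Bogoliubov transformations, \emph{J. Math. Phys.}
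\textbf{48} (2007), 022101.

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Mathematics of Quantization
and Quantum Fields}, Cambridge University Press, 2013.

\bibitem{DES} J. Dolbeault, M. J. Esteban and E. S\'er\'e, On the eigenvalues
of operators with gaps. Application to Dirac operators, \emph{J. Funct. Anal.}
\textbf{174} (2000), 208--226.

\bibitem{GW} L. G{\aa}rding and A. Wightman, Representations of the
anticommutation relations, \emph{Proc. Natl. Acad. Sci. USA} \textbf{40}
(1954), 617--621.

\bibitem{Hamilton} R. S. Hamilton, Four-manifolds with positive curvature
operator, \emph{J. Differential Geom.} \textbf{24} (1986), 153--179.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{NNS} P. T. Nam, M. Napi\'orkowski and J. P. Solovej, Diagonalization
of bosonic quadratic Hamiltonians by Bogoliubov transformations, \emph{J.
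Funct. Anal.} \textbf{270} (2016), 4340--4368.

\bibitem{SS} D. Shale and W. F. Stinespring, Spinor representations of infinite
orthogonal groups, \emph{J. Math. Mech.} \textbf{14} (1965), 315--322.

\bibitem{Wegner} F. Wegner, Flow-equations for Hamiltonians, \emph{Ann. Physik}
\textbf{3} (1994), 77--91.

\end{thebibliography}

\end{document}
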